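# A short proof that $sat(n,K_{2,3})=2n-3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a graph $K_{2,3}$-saturated if it is edge-maximal among the $K_{2,3}$-free graphs on its vertex set. Y.-C. Chen showed that for $n\ge5$ the sparsest such graphs of order $n$ have $2n-3$ edges. We give a shorter, self-contained proof.

## § 1. Introduction

Graphs are finite and simple. As usual, $N(v)$, $N[v]$ and $d(v)$ are the neighborhood, closed neighborhood and degree of a vertex $v$, while $e(G)$ and $\delta(G)$ are the size and minimum degree of $G=(V,E)$. For $A\subseteq V$, put $d_A(v)=|N(v)\cap A|$ and let $e(A)$ count the edges inside $A$. We use $+$ for disjoint union and $*$ for join.

A graph is *$F$-saturated* if it contains no copy of $F$ and joining any two nonadjacent vertices creates one. The least size of such a graph of order $n$ is $sat(n,F)$. Erdős, Hajnal, and Moon [3] found this number for cliques, and Kászonyi and Tuza [5] bounded it linearly in $n$ for every $F$. Ollmann [7] settled $F=K_{2,2}$, and Tuza [9] shortened the argument.

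For $K_{2,3}$, Pikhurko and Schmitt [8] obtained $2n-O(n^{3/4})\le sat(n,K_{2,3})\le 2n-3$. Bohman, Fonoberova, and Pikhurko [1] found the asymptotics for all complete multipartite graphs and conjectured that $2n-3$ is exact. Mohammadian, Poursoltani, and Tayfeh-Rezaie [6] later reduced the general error term to $O(1)$. Chen [2] proved the conjecture, and Huang, Lei, Shi, and Zhang [4] applied a similar method to $K_{3,3}$.

**Theorem 1** (Chen [2]). *If $n\ge5$, then $sat(n,K_{2,3})=2n-3$.*

Chen's is the only earlier proof known to us, and we keep its framework: a partition around a vertex $\alpha$ of minimum degree, weights that count the edges, and cases according to $d(\alpha)$ and $e(N(\alpha))$. Several of the nonedges to which we apply saturation also come from [2], notably those in Corollary 3.3 and Lemmas 5.2–5.4. No result of [2] is assumed.

The simplification has three sources.

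- We choose $\alpha$ to have neighbors of small degree. This excludes two troublesome configurations outright (Lemmas 5.1 and 6.3).
- Fixed local rules for moving weight replace the sets $f(y)$ that [2] constructs case by case, together with the partitions and inequalities needed to control their overlaps.
- Two short counts settle the case where $d(\alpha)=3$ and $N(\alpha)$ is independent (Lemma 6.4).

Section 2 gives the upper bound and Section 3 sets up the weights. Sections 4–6 give the lower bound.

## § 2. Extremal graphs

The construction is known [5, 8]. Let $H=K_1+C_{n-2}$ if $n\ne6$, and $H=K_2+C_3$ if $n=6$. Then $K_1*H$ has $2n-3$ edges. Since $H$ has maximum degree $2$ and no $4$-cycle, no two vertices of $K_1*H$ have three common neighbors. Any new edge has an end on the cycle, and this end then has three common neighbors with the apex. Hence $sat(n,K_{2,3})\le2n-3$.

## § 3. Properties of saturated graphs

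From now on $G$ is $K_{2,3}$-saturated of order $n\ge5$. Two distinct vertices have at most two common neighbors. If $u$ and $v$ have exactly two, we call them *opposite* and write $u\sim v$. We write $u\to v$ (*via* $b$) if $u$ has a neighbor $b$ with $b\sim v$.

**Proposition 3.1.** *If $u$ and $v$ are distinct and nonadjacent, then $u\to v$ or $v\to u$.*

*Proof.* Adding $uv$ creates a $K_{2,3}$ whose part of size two is, say, $\{v,b\}$. Then $u\to v$ via $b$. ∎

In particular $G$ has no isolated vertex. If $\delta(G)\ge4$, then $e(G)\ge2n$. So it remains to treat $\delta=\delta(G)\in\{1,2,3\}$.

Fix a vertex $\alpha$ of degree $\delta$, and let $X=N(\alpha)=\{x_1,\dots,x_\delta\}$. Divide $V\setminus N[\alpha]$ into the sets $D$, $Y$, $Z$ of vertices with two, one, and no neighbors in $X$, respectively. Put $W=D\cup Y$, and call the sets $Y_i=Y\cap N(x_i)$ the *classes*. Two vertices of $X$ have at most one common neighbor in $D$. Define the *weight*

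$$
\omega(v)=\begin{cases}
d_D(v), & v\in D,\\
2d_D(v)+d_Y(v)-2, & v\in Y,\\
d_W(v)+d(v)-4, & v\in Z,
\end{cases}
$$

and let $\Omega$ be the total weight. The number $\omega(v)+4$ counts twice each edge from $v$ to an earlier set in the list $X,D,Y,Z$, and once each edge from $v$ to its own set. Summing over the $n-1-\delta$ vertices outside $N[\alpha]$ gives

$$e(G)=2n-2-\delta+e(X)+\Omega/2. \tag{1}$$

**Corollary 3.2.**

(a) *Every $z\in Z$ has a neighbor in $D$ or two neighbors in one class. Hence $d_W(z)\ge2$ if $z$ has a neighbor in $Y$, and $d_W(z)\ge3$ if $z$ has neighbors in two classes.*

(b) *If $e(X)\le1$, every $y\in Y_i$ has a neighbor in $D$, or two neighbors in one class, or a neighbor in a class $Y_j$ with $x_ix_j\in E$.*

(c) *If $e(X)\le1$, every vertex of $D$ has a neighbor in $W$. If $e(X)=e(D)=0$, it has two neighbors in one class.*

*Proof.* Let $v\notin N[\alpha]$. If $v\to\alpha$ via $b$, then $b\in D\cup X$, and $b\in X$ is impossible when $v\in Z$ or $e(X)\le1$.

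Otherwise $\alpha\to v$, so $v$ has two common neighbors with some $x_j$. They lie in $D\cup Y_j\cup X$. Neither is in $X$ if $v\in Z$ or $e(X)=0$. At most one is in $X$ if $e(X)\le1$, and for $v\in Y_i$ that one must be $x_i$. ∎

Suppose $e(X)\le1$. Call $y\in Y$ *light* if it has exactly one neighbor in $W$, and denote that neighbor by $y'$. Call $y$ *poor* if it is light and $y'\notin D$. By (b), a poor $y\in Y_i$ has $y'\in Y_j$ with $x_ix_j\in E$. Poor vertices have weight $-1$, and all other vertices of $W$ have nonnegative weight.

**Corollary 3.3.** *Let $y\in Y_i$ and $k\ne i$. Suppose that $x_k\not\sim x_i$ and that $y$ is opposite to no vertex of $X\cap N(x_k)$. Then either*

(i) *some neighbor of $y$ outside $X$ is opposite to $x_k$, or*

(ii) *two neighbors of $y$ outside $X$ have a common neighbor in $W\cap N(x_k)$.*

*Proof.* If $y\to x_k$, then (i) holds. Otherwise $x_k\to y$ via some $b$. Here $b\ne\alpha$ and $b\notin X$, so $b\in W$. Since $x_k\not\sim x_i$, the vertex $b$ is not adjacent to $x_i$. Thus the two common neighbors of $b$ and $y$ lie outside $X$. ∎

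**Corollary 3.4.** *Let $e(X)=0$, $D=\emptyset$, $y\in Y_i$ and $k\ne i$. Then some $v\in Y\cup Z$ is adjacent both to $y$ and to a vertex of $Y_k$. Every such $v$ satisfies $\omega(v)\ge d_Y(v)-2\ge1$.*

*Proof.* Both alternatives of Corollary 3.3 provide $v$. By Corollary 3.2, two neighbors of $v$ lie in one class, so $d_Y(v)\ge3$. The definition of $\omega$ gives the rest. ∎

## § 4. The case $\delta(G)=1$

This case goes back to [8].

**Lemma 4.1.** *If $\delta=1$, then $e(G)\ge2n-3$.*

*Proof.* Here $D=\emptyset$ and $e(X)=0$. By Corollary 3.2, every vertex of $Y\cup Z$ has two neighbors in $Y$. Thus $\Omega\ge0$, and (1) applies. ∎

## § 5. The case $\delta(G)=2$

If some vertex of degree $2$ lies in a triangle, choose $\alpha$ among such vertices so that $\min\{d(x_1),d(x_2)\}$ is least. Otherwise let $\alpha$ be any vertex of degree $2$. The set $D$ is empty or consists of one vertex $\beta$.

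Let $L$ be the set of vertices in $Z$ that have degree $2$ and a neighbor in $Z$. By Corollary 3.2(a), the other neighbor of such a vertex is $\beta$. So the vertices of $L$ have weight $-1$ and no neighbor in $Y$. Put $d'(z)=d(z)-d_L(z)$.

**Lemma 5.1.** *The set $L$ is independent, and every $z\in Z\cap N(\beta)$ with $d(z)\ge3$ has $d'(z)\ge3$.*

*Proof.* It suffices to show that if $u\in Z\cap N(\beta)$ has a neighbor $w\in L$, then $d_L(u)=1$ and $d(u)\ge4$.

A second neighbor $\tilde w\in L$ of $u$ would have $N(\tilde w)=N(w)=\{\beta,u\}$. Each of $w,\tilde w$ would then be the only vertex opposite to the other, contrary to Proposition 3.1.

Suppose $d(u)\le3$. Since $w$ lies in a triangle, the choice of $\alpha$ gives $x_1x_2\in E$ and, say, $d(x_2)\le3$. Thus $N(x_2)=\{\alpha,x_1,\beta\}$. Each of $\beta,u$ has only one neighbor in this set, so $w\not\to x_2$. No vertex of this set is adjacent to both $\beta$ and $u$, so $x_2\not\to w$. This contradicts Proposition 3.1. ∎

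We move weight in two steps.

*First, each vertex of $L$ takes $1$ from its neighbor in $Z$.* This leaves $0$ on $L$ and $d_W(z)+d'(z)-4$ on each $z\in Z\setminus L$. The latter is clearly nonnegative if $d_W(z)\ge2$. Otherwise $z$ is adjacent to $\beta$ and $d(z)\ge3$, so it is nonnegative by Lemma 5.1.

*Second, each $z\in Z$ that has light neighbors divides its weight equally among them.* Such a $z$ has $d_W(z)\ge2$. Consequently:

> **(2)** If $d'(z)\ge3$, each light neighbor of $z$ receives at least $1/2$ from $z$. It receives at least $1$ if, in addition, $d'(z)\ge4$ or $z$ is adjacent to $\beta$ or to a vertex of $Y$ that is not light.

After these steps only poor vertices can have negative weight. The symbol $\omega$ continues to denote the original weight.

**Lemma 5.2.** *If two light vertices of the same class each receive less than $1$, then $\beta$ exists, one of them is adjacent to $\beta$, and the other is opposite to $\beta$.*

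*Proof.* Let the vertices be $y_1,y_2\in Y_1$. They are nonadjacent, because $y_1',y_2'\in D\cup Y_2$. Say $y_1\to y_2$ via $b$, and suppose $b\notin D$. Since $y_2$ is light, $y_2\not\sim x_1$. Hence $b\in Z$ or $b=y_1'\in Y_2$. In both cases $b$ is not adjacent to $x_1$, so its common neighbors with $y_2$ are some $q\in Z$ and some $p\in Z\cup\{y_2'\}$. Neither lies in $L$.

Let $b\in Z$. No two of its neighbors $y_1,p,q$ lie in one class. By Corollary 3.2(a), $b$ is adjacent to $\beta$ or $d'(b)\ge4$. By (2), $y_1$ receives at least $1$, a contradiction.

Let $b=y_1'$. Then $q$ has neighbors in both classes, so $d'(q)\ge3$. If $p\in Z$, the same holds for $p$, and $y_2$ receives at least $1/2$ from each of $p,q$. If $p=y_2'$, then $b$ has the two neighbors $y_1,p\in W$ and is not light, so $y_2$ receives at least $1$ from $q$. Both are contradictions. ∎

**Lemma 5.3.** *If $x_1x_2\in E$, then $e(G)\ge2n-3$.*

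*Proof.* Otherwise $\Omega\le-2$ by (1). By Lemma 5.2, at most one poor vertex in each class ends with negative weight. Hence there are poor vertices $u_1\in Y_1$ and $u_2\in Y_2$ that receive nothing, and every other vertex ends with weight $0$. In particular, $\omega\le0$ on $Y$. By (2), each $z\in Z\cap N(u_i)$ has $d'(z)=2$. Corollary 3.2(a) and Lemma 5.1 now give:

> **(3)** A vertex $z\in Z\cap N(u_i)$ has no neighbor in $Y_{3-i}$. If it is adjacent to $\beta$, then $N(z)=\{u_i,\beta\}$.

Suppose $D=\emptyset$. Then $x_2\not\sim x_1$ and $u_1\not\sim x_1$, so Corollary 3.3 applies to $u_1$ and $x_2$. By (3), the only possible outcome is $u_1'\sim x_2$. So $u_1'$ is adjacent to $u_1$ and to two vertices of $Y_2$. Then $\omega(u_1')>0$, a contradiction.

Thus $\beta$ exists. By Corollary 3.2(c) it has a neighbor $\gamma$ in, say, $Y_1$. This vertex has weight $0$, is light, and receives nothing. Lemma 5.2 for $\gamma$ and $u_1$ yields $u_1\sim\beta$.

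Whenever $u_i\sim\beta$, let $q_i$ be their common neighbor other than $x_i$. We have $q_i\ne u_i'$, since otherwise $\omega(u_i')>0$. By (3), $N(q_i)=\{u_i,\beta\}$, so $x_i$ is the only vertex opposite to $q_i$.

In particular $u_2\not\to q_1$, and hence $q_1\to u_2$. By (3), $u_1$ and $u_2$ have no common neighbor, so $u_2\sim\beta$ and $q_2$ exists. But $q_1$ is not adjacent to $x_2$, and $q_2$ is not adjacent to $x_1$. The pair $q_1,q_2$ contradicts Proposition 3.1. ∎

**Lemma 5.4.** *If $x_1x_2\notin E$, then $e(G)\ge2n-3$.*

*Proof.* Otherwise $\Omega\le0$ by (1). There are no poor vertices. If $D=\emptyset$, then $L=\emptyset$ and $\omega\ge0$ everywhere. Also $Y_1\neq\emptyset$, so Corollary 3.4 gives $\Omega>0$. Thus $\beta$ exists, and by Corollary 3.2(c) it has two neighbors in one class $Y_i$.

Every vertex ends with weight $0$, so these two neighbors are light and receive nothing. By Lemma 5.2, one of them, $y$, is opposite to $\beta$. The common neighbor $q\ne x_i$ of $y$ and $\beta$ lies in $Z$. It also lies in a triangle, so $d(q)\ge3$ by the choice of $\alpha$. By Lemma 5.1 and (2), $y$ receives weight from $q$, a contradiction. ∎

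## § 6. The case $\delta(G)=3$

Choose $\alpha$ of degree $3$ with $e(X)$ least. If this least value is $1$, let $x_1x_2$ denote the edge in $X$, and among these choices take $d(x_1)+d(x_2)$ least.

Call $z\in Z$ *small* if $d(z)=3$ and $d_D(z)=0$. By Corollary 3.2(a),

$$\omega(z)=d_Y(z)-1\ge1\ \text{ if $z$ is small},\qquad \omega(z)\ge d_Y(z)\ \text{ otherwise}. \tag{4}$$

**Lemma 6.1.** *If $e(X)\ge2$, then $e(G)\ge2n-3$.*

*Proof.* A small vertex $z$ has two neighbors in one class $Y_i$. They already share $x_i$ and $z$, so the third neighbor of $z$ is not adjacent to both. Since $e(N(z))\ge2$, the two are adjacent, and one of them, $c(z)$, is adjacent to the third.

Let every $z\in Z$ give $1$ to each neighbor in $Y$, except that a small $z$ gives nothing to $c(z)$. By (4), the weights on $Z$ stay nonnegative. A vertex $y\in Y_i$ ends with at least $d(y)-3-m$, where $m$ counts the vertices $z$ with $c(z)=y$.

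Each of these $m$ vertices shares with $y$ a neighbor in $Y_i$. These neighbors are distinct, because two vertices of $Y_i$ have at most one common neighbor besides $x_i$. So $d(y)\ge1+2m$, which is at least $3+m$ if $m\ge2$. If $m=1$, then $y$ is adjacent to $x_i$, to $z$, and to the other two neighbors of $z$. Thus $d(y)\ge3+m$ in every case. Hence $\Omega\ge0$, and (1) applies. ∎

Now let $e(X)\le1$. Call $y\in Y$ *tight* if $d(y)=3$ and $d_Y(y)=2$. A tight vertex has no neighbor in $D$. Since $\delta=3$, the definition of $\omega$ gives:

> **(5)** A vertex of $Y$ with weight $0$ and no neighbor in $Z$ is tight.

If $y\in Y_i$ is tight and $x_i$ has no neighbor in $X$, then by Corollary 3.2(b) the two neighbors of $y$ in $Y$ lie in one class.

**Lemma 6.2.** *Suppose $x_i$ has no neighbor in $X$, and $y\in Y_i$ is tight with neighbors $p,q\in Y_j$. If some $x_k\ne x_i$ is neither opposite to $x_i$ nor adjacent to $x_j$, then $p$ or $q$ has at least three neighbors in $W$.*

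*Proof.* The only vertex of $X$ opposite to $y$ is $x_j$, so Corollary 3.3 applies. Alternative (ii) fails, because the common neighbors of $p$ and $q$ are $y$ and $x_j$. So, say, $p\sim x_k$. The two common neighbors of $p$ and $x_k$ lie in $W\setminus\{y\}$, and $p$ is also adjacent to $y$. ∎

**Lemma 6.3.** *If $e(X)=1$, then $e(G)\ge2n-3$.*

*Proof.* Let every $z\in Z$ give $1$ to each poor neighbor of degree $3$, and $1/2$ to each other neighbor in $Y$. A poor vertex $y$ has $d(y)-2$ neighbors in $Z$, so it receives at least $1$.

We check that $z$ keeps a nonnegative weight. By (4), we may assume that $z$ is small and has a poor neighbor $y$ of degree $3$, say $y\in Y_1$ and $y'\in Y_2$. By the choice of $\alpha$, the set $N(y)=\{x_1,y',z\}$ spans an edge, which can only be $y'z$. By Corollary 3.2(a), the third neighbor $v$ of $z$ lies in $Y_1\cup Y_2$. Thus $\omega(z)=2$, and it suffices to show that neither $y'$ nor $v$ is poor of degree $3$.

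Since $y,y',v\in Y_1\cup Y_2$, we have $d(x_1)+d(x_2)\ge7$. As $y$ was a candidate for $\alpha$, we get $d(y')+d(z)\ge7$, so $d(y')\ge4$. If $v$ were poor of degree $3$, then $v'\in N(z)$, just as for $y$. This forces $v'=y'$ and $v\in Y_1$. Then $v$ and $y$ would have the three common neighbors $x_1,y',z$.

So all final weights are nonnegative. If the lemma fails, then $\Omega\le0$ by (1), and they are all $0$. Hence $e(D)=0$, and by (5) every vertex of $Y$ is poor or tight. No vertex of $Y$ then has a neighbor in $D$ or three neighbors in $W$. Corollary 3.2(c) gives $D=\emptyset$.

Therefore $Y_3$ contains a vertex. It is not poor, so it is tight, with two neighbors in some $Y_j$. Lemma 6.2 gives a contradiction, with $k=j$ if $j\ne3$ and $k=1$ if $j=3$. ∎

**Lemma 6.4.** *If $e(X)=0$, then $e(G)\ge2n-3$.*

*Proof.* Otherwise $\Omega\le2$ by (1). There are no poor vertices, so all weights are nonnegative integers.

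First let $D=\emptyset$. Then $|Y|\ge6$, so there are at least $12$ pairs $(y,k)$ with $y\in Y\setminus Y_k$. Each is served by a vertex $v$ as in Corollary 3.4, and $d_Y(v)\in\{3,4\}$. If $d_Y(v)=3$, then $\omega(v)\ge1$, and $v$ has neighbors in only two classes, so it serves at most $3$ pairs. If $d_Y(v)=4$, then $\omega(v)\ge2$, and $v$ serves at most $8$ pairs. Since $\Omega\le2$, at most $8$ pairs are served in all, a contradiction.

Now let $D\ne\emptyset$. We claim:

> **(6)** $|D|\le2$, the non-tight vertices of $Y$ all lie in one class, and no vertex of $Y$ has three neighbors in $W$.

By (4) and (5), for each non-tight $y\in Y$ we can choose a vertex $h(y)$ of positive weight that is either $y$ itself or a neighbor of $y$ in $Z$.

If $D$ spans an edge, its two ends carry all the weight. Then every vertex of $Y$ is tight, so no edge joins $D$ to $Y$. By Corollary 3.2(c), every vertex of $D$ has positive weight. Thus $|D|=2$, and (6) holds.

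If $e(D)=0$, take a vertex of $D$ and two of its neighbors $y_1,y_2$ in one class $Y_i$. They are non-tight and already have two common neighbors outside $Z$, so $h(y_1)\ne h(y_2)$. Hence $h(y_1)$ and $h(y_2)$ have weight $1$, and all other weights are $0$. If $h(y_j)\in Z$, it has only two neighbors in $W$, and by Corollary 3.2(a) both lie in $D\cup Y_i$. Since $h$ takes only the values $h(y_1),h(y_2)$, there are at most four non-tight vertices, all in $Y_i$.

A vertex of $Y$ of weight $1$ is $y_1$ or $y_2$, so it has one neighbor in $D$ and one in $Y$. Thus every vertex of $Y$ has at most two neighbors in $W$, of which at most one is in $D$. Each vertex of $D$ has at least two neighbors in $Y$, and these are non-tight. So $2|D|\le4$, which proves (6).

Since $|D|\le2$, some two vertices of $X$ are not opposite. Each of them has at most one neighbor in $D$, so both of their classes are nonempty. By (6), one of these classes contains a tight vertex. Lemma 6.2 then gives a vertex of $Y$ with three neighbors in $W$, contrary to (6). ∎

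Lemmas 4.1, 5.3, 5.4, 6.1, 6.3 and 6.4 cover all cases. Together with Section 2, they prove Theorem 1.
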